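\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\supp{\operatorname{supp}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\bl{\mathrm{b}}
\newcommand\loc{\mathrm{loc}}
\newcommand\Id{\mathrm{Id}}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\dCI{\dot{\mathcal{C}}^\infty}
\newcommand\WF{\mathrm{WF}}
\newcommand\WFb{\mathrm{WF}_{\bl}}
\newcommand\Psib{\Psi_{\bl}}
\newcommand\Tb{{}^{\bl}T}
\newcommand\Sb{{}^{\bl}S}
\newcommand\sH{\mathsf{H}}
\newcommand\GBB{\textsf{GBB}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

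\title[Propagation of singularities on AdS spaces]{Propagation of singularities
on asymptotically anti-de Sitter spaces by a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasy's theorem on the propagation of singularities
for the Klein-Gordon operator $\Box_g+\lambda$ on asymptotically anti-de Sitter
spaces. It covers all Sobolev orders and all complex $\lambda$ outside
$[(n-1)^2/4,\infty)$. One commutator identity, with its coefficients frozen at
a point, gives a sign condition wherever a smooth function attains a minimum on
the b-wave front set. An Euler scheme turns this condition into generalized
broken bicharacteristics. Hyperbolic and glancing points are never
distinguished. We also deduce well-posedness of the forward problem below the
Breitenlohner-Freedman bound.
\end{abstract}

\maketitle

\section{Introduction}

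Let $X$ be a manifold of dimension $n\geq2$ with boundary $Y$ and boundary
defining function $x$. A metric $g$ of signature $(1,n-1)$ on $X^\circ$ is
{\em asymptotically anti-de Sitter} (AdS) if $\hat g=x^2g$ extends to a smooth
Lorentzian metric on $X$ whose dual metric satisfies $\hat G(dx,dx)=-1$ on $Y$.
In particular $Y$ is time-like. We study
$$
P=\Box_g+\lambda,\qquad \lambda\in\Cx\setminus[(n-1)^2/4,\infty),
$$
where the principal symbol of $\Box_g$ is the dual metric $G=x^2\hat G$.

The threshold $(n-1)^2/4$ goes back to Breitenlohner and Freedman \cite{BF}, and
Holzegel \cite{Holzegel} proved well-posedness below it for a class of
perturbations of AdS space. Vasy \cite{Vasy:AdS} treated general asymptotically
AdS metrics. His main result is that singularities follow the generalized broken
bicharacteristics of $\hat g$, as in the work of Melrose and Sj\"ostrand
\cite{MS} on smooth boundary problems. Gannot and Wrochna \cite{GW}, using the
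twisted derivatives of Warnick \cite{Warnick}, extended this to Neumann and
Robin conditions, and Dappiaggi and Marta \cite{DM} to pseudodifferential ones.
These proofs follow the scheme of \cite{Vasy:Corners}. They establish an elliptic
estimate, a commutator estimate at hyperbolic points, and a second commutator
estimate, with two small parameters, at glancing points. The rays are then
assembled by a case analysis as in \cite{MS,Lebeau}. Our purpose is to prove the
theorem of \cite{Vasy:AdS} by a simpler route.

We first fix the terminology, which is that of \cite{Vasy:AdS}. In coordinates
$(x,y)$ we write covectors as $\xi\,dx+\zeta\,dy$ and b-covectors as
$\sigma\,dx/x+\zeta\,dy$. The natural map $\pi:T^*X\to\Tb^*X$ is then given by
$\sigma=x\xi$. Let $p(\alpha)=\hat G(\alpha,\alpha)$, let $\sH_p$ be its
Hamilton vector field, and put
$$
\Sigma=p^{-1}(0)\setminus o,\qquad \dot\Sigma=\pi(\Sigma),\qquad
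\Sigma_q=\Sigma\cap\pi^{-1}(q).
$$

\begin{Def}\label{def:GBB}
A continuous curve $\gamma$ in $\dot\Sigma$, defined on an interval, is a
{\em generalized broken bicharacteristic} (\GBB) if for every real
$f\in\CI(\Tb^*X)$ and every $s_0$ in the interval
$$
\liminf_{s\to s_0}\frac{f(\gamma(s))-f(\gamma(s_0))}{s-s_0}
\geq\min_{\Sigma_{\gamma(s_0)}}\sH_p\pi^*f.
$$
\end{Def}

The space $H^1_0(X)$ consists of those $u\in L^2(X,dg)$ with $Vu\in L^2(X,dg)$
for the smooth vector fields $V$ vanishing at $Y$, and $H^{-1}_0(X)$ is its dual.
Let $\Psib^m$ denote the properly supported b-pseudodifferential operators of
order $m$. For $m\geq0$, $H^{\pm1,m}_{0,\bl}$ consists of the $u\in H^{\pm1}_0$
with $\Psib^mu\subset H^{\pm1}_0$. For $m<0$ it consists of the sums $u_1+Au_2$
with $u_j\in H^{\pm1}_0$ and $A\in\Psib^{-m}$. Only the local and compactly
supported versions of these spaces occur. If
$u\in H^{\pm1,k}_{0,\bl,\loc}$ for some $k$, a point $q\in\Tb^*X\setminus o$
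lies outside $\WFb^{\pm1,m}(u)$ when $Au\in H^{\pm1,m}_{0,\bl,\loc}$ for some
$A\in\Psib^0$ elliptic at $q$. Here $m=\infty$ is allowed.

The following is \cite[Theorem~1.5]{Vasy:AdS} together with its extension to
non-real $\lambda$, that is, Proposition~7.7 and Theorems~8.8 and~8.9 there.

\begin{thm}\label{thm:main}
Let $\lambda\in\Cx\setminus[(n-1)^2/4,\infty)$ and $m\in\RR\cup\{\infty\}$, and
let $u\in H^{1,k}_{0,\bl,\loc}(X)$ for some $k\in\RR$.
\begin{enumerate}
\item $\WFb^{1,m}(u)\subset\dot\Sigma\cup\WFb^{-1,m}(Pu)$.
\item Put $F=\WFb^{1,m}(u)\setminus\WFb^{-1,m+1}(Pu)$. If $\im\lambda\geq0$,
resp.\ $\im\lambda\leq0$, then from each point of $F$ there issues a \GBB\
which lies in $F$ and is maximally extended forward, resp.\ backward, in
$\dot\Sigma\setminus\WFb^{-1,m+1}(Pu)$.
\end{enumerate}
In particular, for real $\lambda<(n-1)^2/4$ the set $F$ is a union of maximally
extended \GBB s in $\dot\Sigma\setminus\WFb^{-1,m+1}(Pu)$.
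\end{thm}

As a consequence we recover the well-posedness results
\cite[Theorems~1.3 and~1.6]{Vasy:AdS}. For these we assume that
\begin{equation}\tag{T}
\begin{gathered}
t\in\CI(X)\ \text{is proper, $dt$ is time-like for $\hat g$, and}\\
\text{$t$ maps every maximally extended \GBB\ monotonically onto $\RR$.}
\end{gathered}
\end{equation}
These are the hypotheses (TF) and (PT) of \cite{Vasy:AdS}. We have made explicit
that $dt$ is time-like, which is used in Section~4 of that paper.

\begin{thm}\label{thm:well-posed}
Assume {\rm(T)}, and let $\lambda<(n-1)^2/4$ and $m\in\RR$. For each
$f\in H^{-1,m+1}_{0,\bl,\loc}(X)$ supported in $\{t\geq t_0\}$, the equation
$Pu=f$ has exactly one solution in $\bigcup_kH^{1,k}_{0,\bl,\loc}(X)$ supported
in $\{t\geq t_0\}$. It belongs to $H^{1,m}_{0,\bl,\loc}(X)$, and the map
$f\mapsto u$ is continuous between these two Fr\'echet spaces.
\end{thm}

The proof of Theorem~\ref{thm:main} rests on a minimum principle. For real
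$\lambda$ it reads: {\em if a smooth function $\phi$ has a local minimum on $F$
at $q$, then $\sH_p\pi^*\phi$ is not of one strict sign on $\Sigma_q$.} Applied
to squared distance functions, this lets one steer an Euler polygon along $F$,
and the limit of the polygons satisfies Definition~\ref{def:GBB} directly. The
principle concerns a single point, so in proving it we may freeze all
coefficients, and no uniformity in $q$ is needed. We cut off $u$ near $q$,
regularize and normalize. The Dirichlet form then gives one scalar relation,
\eqref{eq:form}, which contains elliptic regularity. The commutator gives one
more, \eqref{eq:limit}, and the two together prove the principle. We also
conjugate $P$ by $x^{(n-1)/2}$, after which no Hardy or Poincar\'e inequality is
needed, and the ordinary b-calculus suffices.

Several ingredients are borrowed. The use of the Dirichlet form together with
b-pseudodifferential commutants is due to Vasy \cite{Vasy:Corners,Vasy:AdS}. Our
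Lemma~\ref{lemma:commutator} is a variant of \cite[Proposition~8.1]{Vasy:AdS},
and the commutant has the shape familiar from \cite{MS}. The conjugation is a
form of the twisting in \cite{Warnick,GW}, and the normalization is in the
spirit of defect measures \cite{Gerard}. Conditions on the exterior normals of a
closed set go back to Bony \cite{Bony} and Brezis \cite{Brezis}; see
\cite[Section~8.5]{Hor} for their use in microlocal analysis.
Proposition~\ref{prop:Euler} is a case of the viability theorem for differential
inclusions \cite{Haddad}, and its proof is the proximal aiming argument of
\cite[Section~4.2]{CLSW}. Propagation along fields of cones appears in the work
of Ivrii \cite{Ivrii} and Wakabayashi \cite{Wakabayashi}. Burq, Dehman and Le
Rousseau \cite{BDLR} construct generalized bicharacteristics in the support of a
measure by a method based on \cite{MS}. What we add is the minimum principle
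for $\WFb^{1,m}$ and the reduction of the theorem to it. No result of
\cite{Vasy:AdS} is used. Our microlocal inputs are the basic properties of the
b-calculus and the classical interior theorems, all recalled in
Section~\ref{sec:calculus}.

Section~\ref{sec:calculus} also puts $P$ in normal form and computes its
commutators. In Section~\ref{sec:GBB} we construct \GBB s inside a closed set.
Sections~\ref{sec:elliptic} and~\ref{sec:propagation} prove the two parts of
Theorem~\ref{thm:main}, and Section~\ref{sec:energy} deduces
Theorem~\ref{thm:well-posed}.

\section{Zero-Sobolev spaces and b-pseudodifferential operators}
\label{sec:calculus}

Division by $x^{(n-1)/2}$ is unitary from $L^2(X,dg)$ to $L^2(X,\mu)$, where
$\mu=x^{-1}d\hat g$. Conjugation by a power of $x$ preserves $\Psib^k$, principal
symbols, and the operators generated by vector fields vanishing at $Y$. We may
therefore work on $L^2(X,\mu)$, to which all norms and adjoints refer from now
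on, and replace $P$ by $L=-x^{-(n-1)/2}Px^{(n-1)/2}$. We denote the transported
spaces by $H^{\pm1,s}$. Since
$\Box_gx^\nu\in x^\nu\big(\nu(\nu-n+1)+x\CI(X)\big)$, the product rule gives
\begin{equation}\label{eq:L-global}
L=-d^*Gd+\kappa+x\beta,\qquad
\kappa=\frac{(n-1)^2}{4}-\lambda\notin(-\infty,0],
\end{equation}
with $\beta\in\CI(X)$ real. Note that $L+i\im\lambda$ is formally self-adjoint.

Near a point of $Y$ we may choose $x$ so that $\hat G(dx,dx)\equiv-1$, as in
\cite{GL}. Indeed, $e^\omega x$ has this property if
$$
2\hat G(dx,d\omega)+x\hat G(d\omega,d\omega)=-x^{-1}\big(1+\hat G(dx,dx)\big),
\qquad\omega|_Y=0,
$$
and this first order problem is smooth and non-characteristic. The change
multiplies $p$, and hence $\sH_p|_\Sigma$, by a positive function. It does not
affect the statements of Propositions~\ref{prop:elliptic}
and~\ref{prop:minimum}, whose proofs are the only places where we need it. Take
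the coordinates $y$ constant along the gradient of $x$. Then
$$
p=r-\xi^2,\qquad r=\sum h^{jk}(x,y)\zeta_j\zeta_k,
$$
and
\begin{equation}\label{eq:L}
L=S^*S+\kappa-xRx+x\beta,\qquad S=xD_x,\quad R=\sum D_{y_j}^*h^{jk}D_{y_k}.
\end{equation}

We use the small b-calculus with symbols of type $(1,0)$; see
\cite[Chapters~4--5]{Melrose} and \cite[Section~2]{Vasy:Corners}. It has the
usual rules for principal symbols of products, adjoints and commutators, and it
has microlocal elliptic parametrices. Operators in $\Psib^k$ map the b-Sobolev
space $H^s_\bl$ over $L^2(X,\mu)$, with norm $\|\cdot\|_s$, into $H^{s-k}_\bl$.
All of this holds uniformly for bounded families, whose supports we always take
to be uniformly proper. If $C\in\Psib^0$ has principal symbol bounded by
$\ep>0$, then $4\ep^2-C^*C$ is a square modulo $\Psib^{-1}$. So for $v$
supported in a fixed compact set,
\begin{equation}\label{eq:sup}
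\|Cv\|\leq2\ep\|v\|+\mathrm{const}\,\|v\|_{-1/2},
\end{equation}
again uniformly for bounded families.

In coordinates, $A\in\Psib^k$ has the form
$$
Av(x,y)=\int K(x,\theta,y,y')\,v(\theta x,y')\,\frac{d\theta}{\theta}\,dy'.
$$
Here $K$ is smooth in $x\geq0$, conormal to $\{\theta=1,\,y=y'\}$, and rapidly
decreasing as $\theta\to0,\infty$. The operators $x^{\mp1}Ax^{\pm1}$ have kernels
$\theta^{\pm1}K$, so they lie in $\Psib^k$ and have the same principal symbol
$a$ as $A$. The operator $i[S,A]$ has kernel $x\pa_xK$. Thus
\begin{equation}\label{eq:basic}
[x,A]\in\Psib^{k-1}x,\qquad i[S,A]=A_1x,
\end{equation}
where $A_1\in\Psib^k$ has principal symbol $\pa_xa$.

For $v$ supported in a fixed compact subset of the chart, a norm on $H^{1,s}$ is
\begin{equation}\label{eq:norm}
\|v\|_{1,s}^2=\|v\|_s^2+\|Sv\|_s^2+\|xv\|_{s+1}^2.
\end{equation}
For $s=0$ this is the definition, up to equivalence. By \eqref{eq:basic},
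$\Psib^k$ lowers the order by $k$ in the scale defined by \eqref{eq:norm}, so an
elliptic parametrix identifies that scale with $H^{1,s}$ for all $s$. In the same
way $H^{-1,s}$ is the dual of $H^{1,-s}$. In particular
\begin{equation}\label{eq:dual}
H^s_\bl+S^*H^s_\bl+xH^{s-1}_\bl\subset H^{-1,s},
\end{equation}
and $L:H^{1,s}\to H^{-1,s}$. The space $\dCI$ of smooth functions vanishing to
infinite order at $Y$ is dense in $H^{1,s}$: apply a smoothing operator, then cut
off near $x=0$. So integration by parts produces no boundary terms.

By microlocal parametrices, if $A\in\Psib^k$ is compactly supported and its
microsupport misses $\WFb^{\pm1,s}(v)$, then $Av\in H^{\pm1,s-k}$. It follows that
\begin{equation}\label{eq:infinity}
\WFb^{\pm1,\infty}(v)\ \text{is the closure of the increasing union}\
\bigcup_{s\in\RR}\WFb^{\pm1,s}(v).
\end{equation}

Over $X^\circ$, $\WFb^{\pm1,m}$ is the ordinary Sobolev wave front set
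$\WF^{m\pm1}$. There we use the classical facts, valid for finite $m$, that
$\WF^{m+1}(u)\subset\Sigma\cup\WF^{m-1}(Pu)$, and that
$\WF^{m+1}(u)\setminus\WF^m(Pu)$ is locally invariant under the flow of $\sH_p$
\cite[Theorems~18.1.31 and~26.1.4]{Hor}.

Finally, we compute commutators with $L$. The Hamilton vector field of $x^2r$ on
$\Tb^*X$ is $x^2Z$, where
$$
Z=\pa_\zeta r\cdot\pa_y-\pa_yr\cdot\pa_\zeta-(2r+x\pa_xr)\,\pa_\sigma
$$
is smooth up to the boundary and homogeneous of degree one.

\begin{lemma}\label{lemma:commutator}
If $A\in\Psib^k$ has principal symbol $a$, then
$$
i[L,A]=S^*A_1x+xA_1'S-xA_2x+A_3x.
$$
Here $A_1,A_1'\in\Psib^k$ have principal symbol $\pa_xa$, $A_2\in\Psib^{k+1}$ has
principal symbol $Za$, and $A_3\in\Psib^{k-1}$. If $A=A^*$ then $A_1'=A_1^*$. In
particular $[L,A]$ maps $H^{1,s}$ to $H^{-1,s-k+1}$. These statements are uniform
for bounded families.
\end{lemma}

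\begin{proof}
The commutators with $S^*S$ and $x\beta$ are given by \eqref{eq:basic} and its
adjoint. Next, $i[xRx,A]=xA_2x$ with
$$
A_2=i\big(R(xAx^{-1})-(x^{-1}Ax)R\big).
$$
The symbols of order $k+2$ cancel, so $A_2\in\Psib^{k+1}$. Its principal symbol is
that of $i[xRx,A]$ divided by $x^2$, which is $Za$. The mapping property follows
from \eqref{eq:norm} and \eqref{eq:dual}.
\end{proof}

\section{Generalized broken bicharacteristics}\label{sec:GBB}

Near $Y$ we have $\xi^2=r\leq\mathrm{const}\,|\zeta|^2$ on $\Sigma$. Hence
$\pi:\Sigma\to\Tb^*X\setminus o$ is proper, and $\dot\Sigma$ is closed. Over $Y$,
$\dot\Sigma=\{\sigma=0,\ r\geq0\}$, and $\Sigma_q$ consists of the points with
$\xi=\pm\sqrt{r(q)}$. Since $\pi^*\phi=\phi(x,y,x\xi,\zeta)$, the chain rule
gives $\sH_p\pi^*\phi=Z\phi-2\xi\pa_x\phi$ on $\Sigma$. Thus for $q\in\dot\Sigma$
over $Y$,
\begin{equation}\label{eq:fiber}
\text{the values of $\sH_p\pi^*\phi$ on $\Sigma_q$ are}\quad
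Z\phi(q)\pm2\sqrt{r(q)}\,|\pa_x\phi(q)|.
\end{equation}

The next proposition uses only the properness of $\pi|_\Sigma$.

\begin{prop}\label{prop:Euler}
Let $\Omega\subset\dot\Sigma$ be relatively open and $F\subset\Omega$ relatively
closed. Suppose that
\begin{equation}\label{eq:forward}
\max_{\Sigma_q}\sH_p\pi^*\phi\geq0
\end{equation}
whenever a smooth real function $\phi$ has a local minimum on $F$ at $q$. Then
from each $q_0\in F$ there issues a \GBB\ which lies in $F$ and is maximally
extended forward in $\Omega$. If instead $\min_{\Sigma_q}\sH_p\pi^*\phi\leq0$ at
all such minima, the same holds in the backward direction.
\end{prop}

\begin{proof}
Use coordinates to regard a neighborhood of $q_0$ in $\Tb^*X$ as a subset of
$\RR^{2n}$. For $\alpha\in\Sigma$ let $v(\alpha)=\pi_*\sH_p(\alpha)\in\RR^{2n}$,
so that $\sH_p\pi^*f(\alpha)=df(\pi(\alpha))\cdot v(\alpha)$. Choose $\delta>0$ so
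that $K=F\cap\{|q-q_0|\leq3\delta\}$ is compact, and $M>0$ so that $|v|\leq M$
over $K$.

Let $T=\delta/M$ and $\ep=T/N$, and define $z_0,\dots,z_N\in\RR^{2n}$ as follows,
starting from $z_0=q_0$. Given $z_j$ with $|z_j-q_0|\leq j\ep M\leq\delta$, let
$q_j$ be a point of $K$ nearest to $z_j$. Then $|q_j-q_0|\leq2\delta$, so
$q\mapsto|q-z_j|^2$ has a local minimum on $F$ at $q_j$. By \eqref{eq:forward}
there is $\alpha_j\in\Sigma_{q_j}$ with $(z_j-q_j)\cdot v(\alpha_j)\leq0$. Set
$z_{j+1}=z_j+\ep v(\alpha_j)$. Then
$$
\operatorname{dist}(z_{j+1},K)^2\leq|z_j-q_j+\ep v(\alpha_j)|^2
\leq\operatorname{dist}(z_j,K)^2+\ep^2M^2,
$$
and so $|z_j-q_j|\leq\delta/\sqrt N$ for all $j$. The polygons
$\gamma_N:[0,T]\to\RR^{2n}$ with $\gamma_N(j\ep)=z_j$ are $M$-Lipschitz. A
subsequence therefore converges uniformly to a curve $\gamma:[0,T]\to K$ with
$\gamma(0)=q_0$.

To check Definition~\ref{def:GBB}, extend $f$ smoothly across $x=0$ and let
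$c<\min_{\Sigma_{\gamma(s_0)}}\sH_p\pi^*f$. By properness,
$df(z)\cdot v(\alpha)>c$ whenever $\alpha\in\Sigma$ and both $z$ and
$\pi(\alpha)$ are close enough to $\gamma(s_0)$. Hence $(f\circ\gamma_N)'>c$
almost everywhere on a fixed neighborhood of $s_0$, for all large $N$ in the
subsequence. Integrating and passing to the limit, the difference quotients of
$f\circ\gamma$ at $s_0$ are at least $c$ on that neighborhood. So $\gamma$ is a
\GBB.

By Zorn's lemma there is a \GBB\ starting at $q_0$ which is maximal among those
in $F$. If it could be continued forward in $\Omega$, it would have an endpoint
in $\Omega$, and this endpoint would lie in the closed subset $F$. A
concatenation of \GBB s is a \GBB, so the construction above would continue the
curve in $F$, a contradiction. For the backward statement, replace $\sH_p$ by
$-\sH_p$ and reverse the parameter.
\end{proof}

\section{Microlocal elliptic regularity}\label{sec:elliptic}

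We begin with a construction that serves for both parts of
Theorem~\ref{thm:main}. Let $u\in H^{1,k}_\loc$, let $m$ be finite, and suppose
that $q_0$ lies over $Y$ and
\begin{equation}\label{eq:standing}
q_0\in\WFb^{1,m}(u)\setminus\WFb^{-1,m}(Lu).
\end{equation}
As $\WFb^{1,k}(u)$ is empty, there is $s\leq m$ with
$q_0\in\WFb^{1,s}(u)\setminus\WFb^{1,s-1/2}(u)$. Apply to $u$ an operator in
$\Psib^0$ with small microsupport which is microlocally the identity near $q_0$.
This does not change the wave front sets of $u$ and $Lu$ near $q_0$. So we may
assume that
\begin{equation}\label{eq:apriori}
u\in H^{1,s-1/2},\ \text{with compact support in the chart.}
\end{equation}

Let $\rho$ be the constant multiple of $|(\sigma,\zeta)|$ with $\rho(q_0)=1$. We
identify $\Sb^*X$ with $\{\rho=1\}$, and functions on it with functions
homogeneous of degree zero. Symbols are smoothed near the zero section. Let
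$\Lambda\in\Psib^1$ have principal symbol $\rho$, and use on $H^{1,0}$ the
equivalent norm
$$
\|v\|_{1,0}^2=\|v\|^2+\|Sv\|^2+\|\Lambda xv\|^2.
$$
For $0<\tau\leq1$ let $M_\tau\in\Psib^{-1}$ be the quantization of
$(1+\tau\rho)^{-1}$. This family is bounded in $\Psib^0$ and tends to $\Id$ on
distributions as $\tau\to0$.

For each small neighborhood $U$ of $q_0$ in $\Sb^*X$, choose any real
$b\in\CI_c(U)$ with $b(q_0)\neq0$. Let $B\in\Psib^s$ have principal symbol
$\rho^sb$ and microsupport in $\supp b$, and set
\begin{equation}\label{eq:w}
B_\tau=M_\tau B,\qquad N_\tau=\|B_\tau u\|_{1,0},\qquad w=B_\tau u/N_\tau.
\end{equation}
Each $N_\tau$ is finite by \eqref{eq:apriori}. Moreover {\em $N_\tau\to\infty$ as
$\tau\to0$}, for otherwise weak compactness would give $Bu\in H^{1,0}$, contrary
to $q_0\in\WFb^{1,s}(u)$.

We write $O(1)$ for a quantity that is bounded as $\tau\to0$ for each fixed $U$.
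We write $o(1)$ for a quantity whose absolute value has a $\limsup$, as
$\tau\to0$, that tends to zero as $U$ shrinks to $q_0$. Thus
$O(1)/N_\tau=o(1)$.

\begin{lemma}\label{lemma:freeze}
Let $C_\tau$ be a bounded family in $\Psib^0$, which may depend on $U$. Suppose
that on $U$ its principal symbols differ from a constant $c_0$ by at most
$\ep(U)$, where $\ep(U)\to0$ as $U$ shrinks. Then $\|C_\tau v-c_0v\|=o(1)$ for
$v=w$, $Sw$ and $\Lambda xw$.
\end{lemma}

\begin{proof}
By \eqref{eq:apriori}, $\|B_\tau u\|_{1,-1/2}=O(1)$. Hence
\begin{equation}\label{eq:lower}
\|w\|_{1,-1/2}\to0\quad\text{as}\ \tau\to0.
\end{equation}
So $\|v\|\leq1$ and $\|v\|_{-1/2}\to0$. Take $E\in\Psib^0$ microlocally equal to
the identity near $\supp b$, with principal symbol supported in $U$ and with
values in $[0,1]$. Then $(\Id-E)v$ is $N_\tau^{-1}$ times a bounded family in
$\Psib^{-\infty}$ applied to $u$, so it tends to zero in $L^2$. Now apply
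\eqref{eq:sup} to $(C_\tau-c_0)E$.
\end{proof}

\begin{lemma}\label{lemma:form}
Under the assumption \eqref{eq:standing} we have $q_0\in\dot\Sigma$. Moreover,
with $c>0$ independent of $U$,
$$
\|\Lambda xw\|\geq c+o(1),\qquad\|Sw\|\leq\sqrt{r(q_0)}\,\|\Lambda xw\|+o(1).
$$
\end{lemma}

\begin{proof}
Write $LB_\tau u=M_\tau BLu+[L,B_\tau]u$. The first term is $O(1)$ in $H^{-1,0}$
because $q_0\notin\WFb^{-1,s}(Lu)$. So is the second, by
Lemma~\ref{lemma:commutator} and \eqref{eq:apriori}. Hence
$$
\|Sw\|^2+\kappa\|w\|^2-\langle Rxw,xw\rangle+\langle xw,\beta w\rangle
=\langle Lw,w\rangle=o(1).
$$
We have $R=\Lambda^*C\Lambda$ modulo $\Psib^1$, where $C\in\Psib^0$ has principal
symbol $r/\rho^2$. Also $\|xw\|_{1/2}\to0$ by \eqref{eq:lower}. So
Lemma~\ref{lemma:freeze} gives
\begin{equation}\label{eq:form}
\|Sw\|^2+\kappa\|w\|^2=r(q_0)\|\Lambda xw\|^2+o(1).
\end{equation}
If $\kappa$ is not real, the imaginary part shows that $\|w\|=o(1)$, and then
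\eqref{eq:form} also holds with $\kappa$ replaced by $1$. We may thus assume that
$\kappa>0$ in \eqref{eq:form}. Since $\|w\|^2+\|Sw\|^2+\|\Lambda xw\|^2=1$, the
lower bound on $\|\Lambda xw\|$ follows. Then \eqref{eq:form} gives
$r(q_0)\geq0$ and the bound on $\|Sw\|$.

It remains to see that $\sigma(q_0)=0$. Modulo $\Psib^0$ we have $S=C\Lambda$,
where $C$ now has principal symbol $\sigma/\rho$. Apply Lemma~\ref{lemma:freeze}
to $C$ and to multiplication by $x$, which vanishes at $q_0$. This gives, in
$L^2$,
$$
\sigma(q_0)\Lambda xw=Sxw+o(1)=xSw-ixw+o(1)=o(1).
$$
The lower bound on $\|\Lambda xw\|$ forces $\sigma(q_0)=0$.
\end{proof}

\begin{prop}\label{prop:elliptic}
Part {\rm(i)} of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
For finite $m$ this is Lemma~\ref{lemma:form} over $Y$, and it is classical over
$X^\circ$. The case $m=\infty$ follows from \eqref{eq:infinity}, as $\dot\Sigma$
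is closed.
\end{proof}

\section{Propagation of singularities}\label{sec:propagation}

Let $u$, $m$ and $F$ be as in Theorem~\ref{thm:main}. By
Proposition~\ref{prop:elliptic}, $F$ is a relatively closed subset of
$\Omega=\dot\Sigma\setminus\WFb^{-1,m+1}(Pu)$.

\begin{prop}[Minimum principle]\label{prop:minimum}
Suppose that a smooth real function $\phi$ on $\Tb^*X\setminus o$ has a local
minimum on $F$ at $q_0$. Then
$$
\max_{\Sigma_{q_0}}\sH_p\pi^*\phi\geq0\ \ \text{if}\ \im\lambda\geq0,\qquad
\min_{\Sigma_{q_0}}\sH_p\pi^*\phi\leq0\ \ \text{if}\ \im\lambda\leq0.
$$
\end{prop}

\begin{proof}
The conclusion depends only on $d\phi(q_0)$. Adding $|q-q_0|^2-\phi(q_0)$ to
$\phi$, we may assume that the minimum is strict and equal to zero.

Let $m$ be finite for now. If $q_0$ lies over $X^\circ$, then $F$ contains a
segment of the bicharacteristic through $q_0$ on both sides of $q_0$, so
$\sH_p\phi(q_0)=0$. Suppose then that $q_0$ lies over $Y$. After the conjugation
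of Section~\ref{sec:calculus}, \eqref{eq:standing} holds, and we adopt the
setting of Section~\ref{sec:elliptic}. As $F$ is conic, the radial derivative of
$\phi$ vanishes at $q_0$. So $d\phi(q_0)$ is unchanged if we replace $\phi$ by
the degree zero extension of $\phi|_{\rho=1}$. Since $s\leq m$, we have
\begin{equation}\label{eq:hyp}
q_0\notin\WFb^{-1,s+1}(Lu),\qquad
\phi>0\ \text{on}\ \WFb^{1,s}(u)\cap U\setminus\{q_0\}
\end{equation}
for all small neighborhoods $U$ of $q_0$ in $\Sb^*X$.

\smallskip
{\em The commutant.} Given $U$, take a real $\psi\in\CI_c(U)$ equal to $1$ near
$q_0$. By \eqref{eq:hyp} and compactness there is $\delta$, with
$0<\delta<\operatorname{diam}U$, such that
$$
K=\supp d\psi\cap\{\phi\leq\delta\}\quad\text{is disjoint from}\ \WFb^{1,s}(u).
$$
Let $\chi(z)=e^{-1/z}$ for $z>0$ and $\chi(z)=0$ otherwise. Then $\chi=z^2\chi'$,
and $\sqrt{\chi'}$ is smooth. In \eqref{eq:w} we choose
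$$
b=\psi\sqrt{\chi'(\delta-\phi)},
$$
and we write $b_\tau=\rho^s(1+\tau\rho)^{-1}b$ for the principal symbol of
$B_\tau$. Let $Q\in\Psib^{1/2}$ have principal symbol $\rho^{1/2}(\delta-\phi)$,
and put
$$
A=(QB_\tau)^*QB_\tau.
$$
This family is bounded in $\Psib^{2s+1}$, with principal symbol
$$
a=\rho(\delta-\phi)^2b_\tau^2=\omega_\tau\psi^2\chi(\delta-\phi),\qquad
\omega_\tau=\rho^{2s+1}(1+\tau\rho)^{-2}.
$$
For fixed $\tau>0$, $A$ has order $2s-1$, so \eqref{eq:apriori} justifies the
pairings below. We evaluate $\langle i[L,A]u,u\rangle$ in two ways.

\smallskip
{\em Using the equation.} Since $L+i\im\lambda$ is formally self-adjoint,
$$
\langle i[L,A]u,u\rangle=2\im\langle Lu,Au\rangle+2\im\lambda\,\|QB_\tau u\|^2.
$$
Here $\langle Lu,Au\rangle=N_\tau\langle Q^*QM_\tau BLu,w\rangle$. By
\eqref{eq:hyp}, $BLu\in H^{-1,1}$, and $Q^*QM_\tau$ is bounded in $\Psib^1$. So
$\langle Lu,Au\rangle=N_\tau O(1)$, and
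\begin{equation}\label{eq:first}
N_\tau^{-2}\langle i[L,A]u,u\rangle=2\im\lambda\,\|Qw\|^2+o(1).
\end{equation}

\smallskip
{\em Using the symbol.} By Lemma~\ref{lemma:commutator} and \eqref{eq:apriori},
\begin{equation}\label{eq:second}
\langle i[L,A]u,u\rangle
=2\re\langle A_1xu,Su\rangle-\langle A_2xu,xu\rangle+O(1),
\end{equation}
where $A_1$ and $A_2$ have principal symbols $\pa_xa$ and $Za$. For $V=\pa_x$ or
$V=Z$,
$$
Va=-\rho b_\tau^2\big(V\phi-(\delta-\phi)^2V\log\omega_\tau\big)
+\omega_\tau\chi(\delta-\phi)V(\psi^2).
$$
The last term is supported in $K$. Also $\pa_x\log\omega_\tau=0$, and
$\rho^{-1}Z\log\omega_\tau$ is a symbol of order zero, uniformly in $\tau$ and
independently of $U$. Choose $E\in\Psib^s$ with principal symbol $\rho^s$ near $K$
and with microsupport disjoint from $\WFb^{1,s}(u)$. Then $Eu\in H^{1,0}$.
Comparing principal symbols, we get
\begin{align*}
A_1&=-B_\tau^*C_1\Lambda B_\tau+E^*C_1'\Lambda E
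&&\text{modulo a bounded family in}\ \Psib^{2s},\\
A_2&=-B_\tau^*\Lambda^*C_2\Lambda B_\tau+E^*\Lambda^*C_2'\Lambda E
&&\text{modulo a bounded family in}\ \Psib^{2s+1}.
\end{align*}
The $C_j$ and $C_j'$ are bounded families in $\Psib^0$. Since $\delta-\phi\to0$
uniformly on $U$ as $U$ shrinks, $C_1$ and $C_2$ satisfy the hypothesis of
Lemma~\ref{lemma:freeze}, with constants $\pa_x\phi(q_0)$ and $Z\phi(q_0)$.

By \eqref{eq:apriori}, $xu\in H_\bl^{s+1/2}$ and $Su\in H_\bl^{s-1/2}$, so the two
remainders contribute $O(1)$ to \eqref{eq:second}. For the same reason,
\eqref{eq:basic} shows that $\Lambda[B_\tau,x]u$ and $[B_\tau,S]u$ are $O(1)$ in
$L^2$, and likewise with $E$ in place of $B_\tau$. Consequently $\Lambda Exu$ and
$ESu$ lie in $L^2$, so the terms containing $E$ also contribute $O(1)$. Moreover,
in $L^2$,
$$
\Lambda B_\tau xu=N_\tau\Lambda xw+O(1),\qquad B_\tau Su=N_\tau Sw+O(1).
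$$
Divide \eqref{eq:second} by $N_\tau^2$, apply Lemma~\ref{lemma:freeze}, and
compare with \eqref{eq:first}. The result is
\begin{equation}\label{eq:limit}
Z\phi(q_0)\|\Lambda xw\|^2-2\pa_x\phi(q_0)\re\langle\Lambda xw,Sw\rangle
=2\im\lambda\,\|Qw\|^2+o(1).
\end{equation}

By Lemma~\ref{lemma:form}, the left side of \eqref{eq:limit} lies, up to $o(1)$,
between the two numbers
$$
\big(Z\phi(q_0)\pm2\sqrt{r(q_0)}\,|\pa_x\phi(q_0)|\big)\|\Lambda xw\|^2,
$$
and $\|\Lambda xw\|\geq c+o(1)$. So the larger of the two coefficients is
non-negative if $\im\lambda\geq0$, and the smaller is non-positive if
$\im\lambda\leq0$. By \eqref{eq:fiber}, this proves the proposition for finite
$m$.

\smallskip
{\em The case $m=\infty$.} Take a closed ball $D$ about $q_0$, disjoint from
$\WFb^{-1,\infty}(Pu)$, such that $q_0$ is the only minimum point of $\phi$ on
$F\cap D$. For large integers $j$ let $q_j$ minimize $\phi$ on
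$\WFb^{1,j}(u)\cap D$. By \eqref{eq:infinity}, these sets are non-empty and
$\phi(q_j)\to0$, so $q_j\to q_0$. The finite order case therefore applies at
$q_j$ for large $j$. It gives $\alpha_j\in\Sigma_{q_j}$ at which
$\sH_p\pi^*\phi$ satisfies the required inequality. As $\pi|_\Sigma$ is proper, a
subsequence of the $\alpha_j$ converges to a point of $\Sigma_{q_0}$, and the
inequality passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:elliptic}. Part (ii) follows from
Propositions~\ref{prop:minimum} and~\ref{prop:Euler}. For real $\lambda$,
concatenate the backward and forward curves.
\end{proof}

\section{Energy estimates and well-posedness}\label{sec:energy}

This section is not needed for Theorem~\ref{thm:main}. We assume (T) and
$\lambda<(n-1)^2/4$, and use the global form \eqref{eq:L-global}, in which now
$\kappa>0$ and $L=L^*$. The argument is the usual one, by an energy estimate and
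duality, as in \cite[Section~4]{Vasy:AdS}. The conjugation makes the energy
density positive.

\begin{lemma}\label{lemma:energy}
Let $t_1<t_2$, and let $\theta\in\CI_c(\RR)$ equal $1$ near $[t_1,t_2]$. Put
$\chi=e^{-\gamma/(t_2-t)}$ for $t<t_2$ and $\chi=0$ otherwise. If $\gamma$ is
large, then
$$
\|\chi v\|_{1,0}\lesssim\|\theta(t)Lv\|_{-1,1}
$$
for all $v\in H^{1,1}_\loc$ that vanish for $t<t_1$.
\end{lemma}

\begin{proof}
After decreasing $t_1$ slightly, we may assume by density that $v\in\dCI$. Since
$Y$ is time-like, a partition of unity gives a time-like vector field $W$, tangent
to $Y$, with $Wt>0$. Let $e=|v|^2+|x\,dv|^2$, using any smooth Riemannian metric
on $X$. Integration by parts gives
$$
-2\re\langle Lv,\chi Wv\rangle=\int(\chi'\mathcal E+\chi\mathcal R)\,\mu,
$$
where
$$
\mathcal E=2\re\big(G(dv,dt)W\bar v\big)-(Wt)\,G(dv,d\bar v)+\kappa(Wt)|v|^2.
$$
The term $\mathcal R$ collects the contributions of $\operatorname{div}_\mu W$,
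of the Lie derivative $\mathcal L_WG$, and of $x\beta$. As $W$ is tangent to $Y$,
both $\operatorname{div}_\mu W$ and $x^{-2}\mathcal L_WG$ are smooth, so
$|\mathcal R|\lesssim e$. The first two terms of $\mathcal E$ are $x^2$ times the
stress-energy form of $\hat g$, which is positive definite
\cite[Lemma~24.1.2]{Hor}. So $\mathcal E\gtrsim e$.

On $[t_1,t_2]$ we have $\chi\leq\gamma^{-1}(t_2-t_1)^2|\chi'|$. For large $\gamma$
it follows that
$$
I:=\int|\chi'|\,e\,\mu\lesssim|\langle Lv,\chi Wv\rangle|
\lesssim\|\theta Lv\|_{-1,1}\|\chi Wv\|_{1,-1}.
$$
Now $\chi Wv=W(\chi v)-(Wt)\chi'v$, and $\chi$, $\chi'$, $\chi''$ are all
$O(|\chi'|^{1/2})$ on $[t_1,t_2]$. Hence $\|\chi Wv\|_{1,-1}$ and
$\|\chi v\|_{1,0}$ are both $\lesssim I^{1/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:well-posed}]
{\em Regularity and uniqueness.} Let $v\in H^{1,k}_\loc$ vanish for $t<t_1$, and
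suppose that $Lv\in H^{-1,l+1}_\loc$ in $\{t<T\}$, where $T\leq\infty$. Then
$v\in H^{1,l}_\loc$ in $\{t<T\}$. Otherwise, by Theorem~\ref{thm:main},
$\WFb^{1,l}(v)$ would contain a \GBB\ maximally extended over $\{t<T\}$, and by
(T) this curve would enter $\{t<t_1\}$. If $Lv=0$ in $\{t<T\}$, we may take $l=1$,
and Lemma~\ref{lemma:energy} with $t_2<T$ shows that $v=0$ in $\{t<T\}$.

{\em Existence.} Fix $N\geq\max(0,-m-1)$, so that $f\in H^{-1,-N}_\loc$. Consider
the Fr\'echet space of $v\in H^{1,0}_\loc$ that vanish for $t<t_1$ and satisfy
$Lv\in H^{-1,N+1}_\loc$. By the first step it is contained in $H^{1,N}_\loc$, and
the inclusion is continuous by the closed graph theorem.
Lemma~\ref{lemma:energy} bounds the $H^{1,0}_\loc$ seminorms of $v$ in terms of
$Lv$. So on this space every continuous seminorm of $H^{1,N}_\loc$ is
$\lesssim\|\theta(t)Lv\|_{-1,N+1}$ for some real $\theta\in\CI_c(\RR)$.

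Apply this with time reversed. For each finite $T$ the set
$\supp f\cap\{t\leq T\}$ is compact, so there is $\theta$ such that
$$
|\langle f,v\rangle|\lesssim\|\theta(t)Lv\|_{-1,N+1}
\qquad\text{for all}\ v\in\dCI_c(\{t<T\}).
$$
The Hahn-Banach theorem gives $u_T\in\theta(t)H^{1,-N-1}$ with $Lu_T=f$ in
$\{t<T\}$. As $u_T$ vanishes in the far past, the first step applies. It shows
that $u_T=0$ for $t<t_0$ when $T>t_0$, that $u_T=u_{T'}$ for $t<\min(T,T')$, and
that these functions patch together to a solution $u\in H^{1,m}_\loc$. By
uniqueness the map $f\mapsto u$ has closed graph, so it is continuous. Undoing
the conjugation completes the proof.
\end{proof}

\end{document}
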